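# All-genus solution of the Kontsevich matrix model with an arbitrary polynomial potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in every genus the conjecture of Hock, Lindner and Wulkenhaar that the correlators of the quartic Kontsevich model are the $x$–$y$ dual of a $\mathbb Z/2\mathbb Z$-equivariant topological recursion. We obtain it as a special case of a solution for an arbitrary polynomial potential. The solution consists of an explicit rational spectral curve, a universal cylinder amplitude, and a recursion for all higher correlators.

## 1. Introduction

We study the topological expansion of
$$
Z(E)=\int_{H_N}d\Phi\,\exp\big(-\hbar^{-1}\operatorname{Tr}(E\Phi^2+P(\Phi))\big),
$$
where $E$ is a positive matrix and $P$ is a polynomial.

**Previous results.**

- For cubic $P$ this is Kontsevich's model [K]. Its planar solution and topological recursion are known [MS, EO].
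- For quartic $P$, the spectral curve was found in [GHW, SW]. The cylinder amplitude was found in [BHW], where blobbed topological recursion [BS] was conjectured. Recursions were proved in genus $0$ [HW1] and genus $\le1$ [HW2].
- Hock, Lindner and Wulkenhaar [HLW] conjecture that the quartic correlators are, in all genera, dual to those of an equivariant recursion in the sense of [GKL]. They verify this for $g\le1$. Related techniques are developed for a different problem in [ABDKS3].
- For general $P$, BKP integrability is known [BW]. In [HLW] an $x$–$y$ duality between two families of Fock space correlators is proved *assuming* that the spectral curve has a rational parametrisation. That paper determines the curve only in the quartic case, and asks whether higher even potentials are governed by equivariant recursion.

**New results.**

1. The conjecture of [HLW, §6.2] holds in all genera (Corollary 1).
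2. For every polynomial $P$ the spectral curve is rational and explicit, and the cylinder amplitude has a universal form (Theorem, part A).
3. For polynomial potentials of any degree, even or not, all higher correlators are computed by equivariant recursion and a duality formula (parts B and C). They satisfy the loop equations of blobbed topological recursion (Corollary 2).

The results concern the coefficients of the topological expansion at small coupling. The missing step in [HLW] is the projection property, that is, the absence of unwanted poles. We obtain it by realising the equivariant differentials as cumulants of an antisymmetrised resolvent of an auxiliary matrix.

## 2. Statement of results

Throughout, $\mathcal S(w)=\sinh(w/2)/(w/2)$, and $\oint$ includes a factor $1/2\pi i$ for each variable.

### 2.1 Correlators

Write $P(m)=\sum_{k=1}^Dp_km^k/k$. We take $p_2=0$, since this term can be absorbed into $E$. Wick's theorem gives
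$$
\log Z=\text{const}+\sum_{g\ge0,\,k\ge1}\frac{\hbar^{2g-2+k}}{k!}\sum_{i_1,\dots,i_k}F_{g,k}(E_{i_1},\dots,E_{i_k}).
$$
Here $F_{g,k}(Y_1,\dots,Y_k)$ is the sum over connected ribbon graphs of genus $g$ with $k$ labelled faces, each divided by its number of automorphisms. A $j$-valent vertex has weight $-p_j$. An edge between faces $i,i'$ has weight $(Y_i+Y_{i'})^{-1}$. We include the Gaussian term $-\log(Y_1+Y_2)$ in $F_{0,2}$.

Fix distinct $e_1,\dots,e_d>0$. Let $E_0$ have eigenvalue $e_a$ with multiplicity $N_a$, and put $t_a=\hbar N_a$. Define
$$
\begin{aligned}
\omega^\vee_{g,n}={}&d_1\cdots d_n\sum_{l\ge0}\frac1{l!}\sum_{a_1,\dots,a_l}t_{a_1}\cdots t_{a_l}F_{g,n+l}(Y_1,\dots,Y_n,e_{a_1},\dots,e_{a_l})\\
&+\delta_{g,0}\delta_{n,1}\sum_a\frac{t_a\,dY_1}{Y_1-e_a}+\delta_{g,0}\delta_{n,2}\frac{dY_1dY_2}{(Y_1-Y_2)^2}.
\end{aligned}\tag{1}
$$
The first line is the genus $g$ part of the derivative of $\log Z$ in $n$ different eigenvalues. For $\hbar=1/N$ these are therefore the differentials $\omega^\vee_{g,n}$ of [HLW, §4].

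There are $O_g(13^k)$ rooted maps of genus $g$ with $k$ edges [BC]. Each graph above with $k$ edges has at least $2k/D$ vertices and at most $k+1$ faces. So for each $T$ there is a $\delta>0$, independent of $g$ and $n$, such that the series in (1) converges for $\operatorname{Re}Y_i>\frac12\min_a e_a$ on
$$
\mathcal N=\{(t,p):|t_a|<T,\ |p_k|<\delta\}.
$$
We decrease $\delta$ when needed.

### 2.2 The spectral curve

Let $Q(m^2)$ be the even part of $P(m)$, and put $\psi(\theta)=-Q'(-\theta)$. Then $\psi(0)=0$. Write $[f]_b$ for the principal part of $f(z)$ at $b$. Define
$$
\begin{aligned}
X(z)&=-\frac{\gamma^2}{z^2}+\sum_a\rho_a\Big(\frac1{z-\varepsilon_a}-\frac1{z+\varepsilon_a}\Big),\\
Y(z)&=z+2\sum_a[\psi(X)]_{-\varepsilon_a}-\Big[\frac{P'(m)}{2m}\Big]_0,
\end{aligned}\tag{2}
$$
where $m=\sqrt{-X}=\gamma/z+O(z)$ near $z=0$. Impose
$$
Y(\varepsilon_a)=e_a,\qquad \rho_aY'(\varepsilon_a)=t_a,\qquad \gamma\,[z^1]\Big(Y+\frac{P'(m)}{2m}\Big)=0,\tag{3}
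$$
where $[z^1]$ is a Laurent coefficient at $0$.

For $k\ge-1$, the binomial series shows that $[m^k]_0$ and $\gamma[z^1]m^k$ are polynomial in $\gamma$. So the factor $\gamma$ in (3) only clears a denominator, and (2), (3) make sense at $\gamma=0$.

At $p=0$, system (3) reads $(\varepsilon,\rho,\gamma)=(e,t,0)$. By the implicit function theorem it has a unique nearby solution, holomorphic on $\mathcal N$. We always use this solution. For even $P$ it has $\gamma=0$.

*Examples.*

- For $P=\lambda m^4/4$ we recover the known curve $Y=R(z):=z-\lambda\sum_a\rho_a/(z+\varepsilon_a)$, $X=(R(z)+R(-z))/\lambda$.
- For $P=\lambda m^6/6$ we get $Y=z-\lambda\sum_a[X^2]_{-\varepsilon_a}$. If $d=1$, then (3) reduces to the classical one-matrix equation $t=2e\tau+10\lambda\tau^3$, with $\tau=\rho/2\varepsilon$.

### 2.3 Recursion and extended differentials

Put
$$
B(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2}+\frac{dz_1dz_2}{(z_1+z_2)^2}.
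$$
Call a pair of rational functions $(x,y)$ *regular* if all zeros of $dx$ on $\mathbb P^1$ are simple, and $y$ is a local coordinate at those lying in $\mathbb C^*$.

The equivariant recursion, normalised as in [HLW, §5.2], starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $2g-2+n>0$ and $I=\{2,\dots,n\}$, set
$$
\mathcal R^+_{g,n}(z,z')=\omega_{g-1,n+1}(z,z',z_I)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=I}}\omega_{g_1,1+|J_1|}(z,z_{J_1})\,\omega_{g_2,1+|J_2|}(z',z_{J_2}).
$$
Let $\mathcal R_{g,n}$ be the same expression without the terms containing $\omega_{0,1}$. Then
$$
\omega_{g,n}(z_1,z_I)=\sum_{b\in\mathbb C^*:\,dx(b)=0}\operatorname*{Res}_{z=b}\frac{\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\sigma z}}{2(y(z)-y(\sigma z))\,dx(z)}\,\mathcal R_{g,n}(z,\sigma z),\tag{4}
$$
where $\sigma$ is the local involution of $x$ at $b$.

Now take any family $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$ with $\omega_{0,1}=y\,dx$. Let $\int_i$ denote integration from $x_i-u_i\hbar/2$ to $x_i+u_i\hbar/2$, expanded in $u_i$. For a finite index set $K$, put
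$$
\mathcal E_K(\omega)=\exp\sum_{k\ge1}\frac1{k!}\sum_{i_1,\dots,i_k\in K}\int_{i_1}\!\cdots\!\int_{i_k}\omega_k .
$$
When $k=2$ and $i_1=i_2$, we subtract $dx\,dx'/(x-x')^2$ from $\omega_{0,2}$. We make the same subtraction in $\mathcal R^+_{1,1}(z,z)$.

Define $\mathbb W_n=\sum_g\hbar^{2g-2+n}\mathbb W_{g,n}$ as the connected parts:
$$
\prod_{i\in K}\frac{e^{-u_iy_i}}{u_i\hbar}\;\mathcal E_K(\omega)=\sum_{\text{partitions }\pi\text{ of }K}\ \prod_{J\in\pi}\mathbb W_{|J|}(u_J;z_J).\tag{5}
$$
Expanding the exponential gives the connected bipartite graph sum of [ABDKS1] and [HLW, §2.1]. The form $\omega_{0,1}$ enters only through the factors $\exp\big(u_i(\mathcal S(u_i\hbar\partial_{x_i})-1)y_i\big)$. Each $\mathbb W_{g,n}$ is polynomial in $u$, except $\mathbb W_{0,1}=1/u$. The first coefficients are
$$
[u^0]\mathbb W_{g,n}\prod dx_i=\omega_{g,n},\qquad
y_1\omega_{g,n}+[u_1^1u_I^0]\mathbb W_{g,n}\prod dx_i=\frac{\mathcal R^+_{g,n}(z_1,z_1)}{2\,dx_1},\tag{6}
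$$
for $(g,n)\ne(0,1)$ and for $2g-2+n>0$, respectively.

We write $\mathbb W^{(x,y)}$ when $\omega$ is given by (4). For constants $c\neq0$, $c'$ and $\epsilon=\pm1$, equations (4) and (5) give
$$
\mathbb W_n^{(cx,\;\epsilon y/c+c'x)}(u)\prod d(cx_i)=\epsilon^n\,\mathbb W_n^{(x,y)}(\epsilon u/c)\prod dx_i.\tag{7}
$$

### 2.4 Main theorem

Put
$$
L_{r,j}(\theta)=[v^j]\;e^{-v\psi(\theta)}\,\partial_\theta^r\,e^{v\mathcal S(v\hbar\partial_\theta)\psi(\theta)} .
$$

**Theorem.** *Let $(t,p)\in\mathcal N$. In (1) substitute $Y_i=Y(z_i)$, with each $z_i$ near one of the $\varepsilon_a$.*

**(A)** *We have $\omega^\vee_{0,1}=X\,dY$ and $\omega^\vee_{0,2}=B$.*

**(B)** *Suppose $\gamma\prod_at_a\ne0$ and $(x,y)=(X,Y)$ is regular. Then, for all $(g,n)\ne(0,1)$,*
$$
\omega^\vee_{g,n}=(-1)^n\prod_{i=1}^n\Big(\sum_{r\ge0}\Big(-d_i\frac1{dY_i}\Big)^r[u_i^r]\Big)\,\mathbb W^{(X,Y)}_{g,n}\prod dX_i .
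$$

**(C)** *Suppose $P$ is even of degree $D\ge4$, $\prod_at_a\ne0$, and $(x,y)=(Y-\psi(X),X)$ is regular. Then, for all $(g,n)\ne(0,1)$ and with $\mathbb W=\mathbb W^{(x,y)}$,*
$$
\begin{aligned}
\omega^\vee_{g,n}=[\hbar^{2g-2+n}]\bigg\{&\prod_{i=1}^n\Big(\sum_{j,r\ge0}\Big(-d_i\frac1{dY_i}\Big)^jL_{r,j}(X_i)\,[u_i^r]\Big)\,\mathbb W_n\prod dx_i\\
&-\frac{\delta_{n,1}}\hbar\sum_{j\ge0}\Big(-d\frac1{dY}\Big)^jL_{0,j+1}(X)\,dX\bigg\}.
\end{aligned}\tag{8}
$$

*The hypotheses of (B) hold on an open dense subset of $\mathcal N$. Those of (C) hold on an open dense subset of its even part.*

Since (1) is holomorphic on $\mathcal N$, the remaining parameter values are obtained by continuity. Formula (8) is a symplectic duality of the kind introduced in [BDKS, ABDKS2]. Part (C) answers the question of [HLW, §6.3] about higher even potentials.

**Corollary 1 (the conjecture of [HLW]).** *Let $P=\lambda m^4/4$, with all $t_a\ne0$ and $\lambda\ne0$ small. Put $x=(R(-z)-R(z))/\lambda$ and $y=(R(z)+R(-z))/2$. Then, for all $(g,n)\ne(0,1)$,*
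$$
\omega^\vee_{g,n}=(-1)^n\prod_{i=1}^n\Big(\sum_{r\ge0}\Big(-d_i\frac1{dR(z_i)}\Big)^r[u_i^r]\Big)\,\mathbb W^{(x,y)}_{g,n}\prod dx_i .
$$

**Corollary 2 (blobbed topological recursion).** *In the situation of (B) or (C), let $b\in\mathbb C^*\setminus\{\pm\varepsilon_a\}$ be a simple zero of $dY$ with $dx(b)\ne0$. Then the $\omega^\vee_{g,n}$ satisfy the linear and quadratic loop equations (14) below at $b$, with respect to $Y$.*

For the quartic model with small $\lambda\neq0$, this covers every zero of $dR$, as conjectured in [BHW].

## 3. An auxiliary matrix

### 3.1 One-body operators

For a matrix variable $A$, put $(\partial_A)_{ij}=\partial/\partial A_{ji}$. Define an operator $O[f]$, linear in the polynomial $f(x,y)$, by
$$
O[(vx+uy)^k]=\operatorname{Tr}(vA+u\hbar\partial_A)^k .
$$
Let $a_i$ be the eigenvalues of $A$, and let $\Delta$ be their Vandermonde determinant. On invariant functions,
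$$
O[e^{vx+uy}]=\Delta^{-1}\sum_ie^{va_i+u\hbar\partial_{a_i}}\,\Delta.\tag{9}
$$
Indeed, $\operatorname{Tr}(vA+u\hbar\partial_A)^k=\exp\big(\frac{u\hbar}{2v}\operatorname{ad}\operatorname{Tr}\partial_A^2\big)\operatorname{Tr}(vA)^k$, and the radial part of the Laplacian $\operatorname{Tr}\partial_A^2$ is $\Delta^{-1}\sum_i\partial_{a_i}^2\Delta$.

The next lemma is a finite-$N$ form of the boson–fermion correspondence. Let $\mu=\sum_i\delta_{a_i}$ and $\mathcal Z=e^{\mathcal F[\mu]}$, where
$$
\mathcal F[\mu]=\sum_k\frac1{k!}\int F_k\,d\mu^{\otimes k}.
$$
The $F_k$ are symmetric and holomorphic, and the sum is finite at each order in any formal parameters. Put
$$
\eta_n=d_1\cdots d_n\frac{\delta^n\mathcal F}{\delta\mu(x_1)\cdots\delta\mu(x_n)}+\delta_{n,1}\sum_j\frac{dx_1}{x_1-a_j}+\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
$$

**Lemma 1.** *For $f_i=e^{v_ix+u_iy}$, as power series in $u$ and $v$,*
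$$
\mathcal Z^{-1}O[f_1]\cdots O[f_n]\,\mathcal Z=\oint\mathcal E_{\{1,\dots,n\}}(\eta)\prod_i\frac{e^{v_ix_i}dx_i}{u_i\hbar}.
$$
*The contours surround the eigenvalues, and contour $i$ lies inside contour $i+1$.*

*Proof.* Put $x^\pm=x\pm u\hbar/2$. For $n=1$ the integrand is
$$
\frac{e^{vx}dx}{u\hbar}\prod_j\frac{x^+-a_j}{x^--a_j}\;e^{\mathcal F[\mu+\delta_{x^+}-\delta_{x^-}]-\mathcal F[\mu]}.
$$
For distinct eigenvalues, its residue at $x^-=a_i$ is $(\Delta\mathcal Z)^{-1}e^{v(a_i+u\hbar/2)}e^{u\hbar\partial_{a_i}}(\Delta\mathcal Z)$. Summing over $i$ gives (9). Coinciding eigenvalues follow by continuity.

After multiplication by $\mathcal Z$, the integrand is again of the form $e^{\mathcal F'[\mu]}$ for eigenvalues inside the contour, up to a factor independent of $\mu$. So we can iterate with smaller contours. Each pair $i<j$ produces the factor
$$
\frac{(x_i^+-x_j^+)(x_i^--x_j^-)}{(x_i^+-x_j^-)(x_i^--x_j^+)}=\exp\int_i\int_j\frac{dx\,dx'}{(x-x')^2}.
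$$
Taylor expansion of $\mathcal F$ gives the remaining terms of $\mathcal E$. ∎

For $\mathcal Z=Z$ at $E=E_0$, the forms $\eta_n$ are exactly the $\omega_n^\vee$.

### 3.2 Two representations of $Z$

Until §5, $X$ and $Y$ denote coordinates on a plane, and $q=(p_3,\dots,p_D)$ is formal. In each of two cases we choose:

- second coordinates $(x,y)$ with $dy\wedge dx=dX\wedge dY$;
- a parametrisation $x=x(s)$, injective on $\operatorname{Re}s>0$;
- an operator $\alpha$ on functions on the plane;
- a representation $Z=\mathcal T\tilde Z$.

We write the eigenvalues of $A$ as $a_j=x(s_j)$.

**Case I: $P$ arbitrary, with $p_1<0$ small and fixed.** Put
$$
(x,y)=(X,-Y),\qquad x=-m^2,\qquad m=-\frac{p_1}{2s},\qquad\alpha=1.
$$
At each order in $q$, the integral $Z$ equals its Laplace expansion at the positive matrix $\Phi_0=-p_1E^{-1}/2$. Near $\Phi_0$, change variables to $A=-\Phi^2$. The Jacobian is $\prod_{i,j}(m_i+m_j)$. Hence $Z=\mathcal T\tilde Z$ with
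$$
\mathcal TF(E)=\int dA\,e^{\operatorname{Tr}EA/\hbar}F(A),\qquad\tilde Z=e^{-\sum_iP(m_i)/\hbar}\prod_{i,j}(m_i+m_j)^{-1}.
$$
We apply $\mathcal T$ only to multiples of $\tilde Z$, and it always means the Laplace expansion at this point.

**Case II: $P$ even.** Put
$$
(x,y)=(Y-\psi(X),X),\qquad x=s,\qquad\alpha=\sum_jL_{0,j}(X)\,\partial_Y^j=1+O(\hbar^2).
$$
The operator $-\hbar\partial_E$ inserts $\Phi^2$ into the Gaussian integral. Hence $Z=\mathcal T\tilde Z$ with
$$
\mathcal TF(E)=e^{-\operatorname{Tr}Q(-\hbar\partial_A)/\hbar}F\,\big|_{A=E},\qquad\tilde Z=\text{const}\cdot\prod_{i,j}(s_i+s_j)^{-1/2}.
$$
For quartic $P$, the matrix $A$ is a Hubbard–Stratonovich field, as used for the complex model in [LSZ].

Let $O^\vee[f]$ be the operator of §3.1 acting on functions of $E$, with $(Y,X)$ in place of $(x,y)$.

**Lemma 2.** *On invariant functions, $O^\vee[f]\,\mathcal T=\mathcal T\,O[\alpha f]$.*

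*Proof.* In Case I, differentiation under the integral and integration by parts give, entry by entry, $\hbar\partial_E\mathcal T=\mathcal TA$ and $E\,\mathcal T=\mathcal T(-\hbar\partial_A)$.

In Case II, (9) gives $\mathcal T=\Delta^{-1}\prod_iU(\hbar\partial_{a_i})\,\Delta$ with $U(y)=e^{-Q(-y)/\hbar}$. The one-variable operator attached to $e^{vx}h(y)$ is $e^{va/2}h(\hbar\partial_a)e^{va/2}$. Conjugating it by $U$ multiplies $h$ by
$$
\frac{U(y-v\hbar/2)}{U(y+v\hbar/2)}=e^{v\mathcal S(v\hbar\partial_y)\psi(y)}.
$$
This agrees with $\alpha\big(e^{vY}h(X)\big)=e^{vx}h(y)\,e^{v\mathcal S(v\hbar\partial_y)\psi(y)}$. ∎

### 3.3 The auxiliary correlators

In both cases $\tilde Z$ has the form required in Lemma 1. Its forms $\eta_n$ vanish for $n\ge3$, and $\eta_2=B(s_1,s_2)$. Moreover, $\eta_1=J-dP(m)/\hbar$ in Case I and $\eta_1=J$ in Case II, where
$$
J(s)=\sum_j\Big(\frac1{s-s_j}-\frac1{s+s_j}\Big)ds .
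$$
In Case I this follows from $\frac{m^2-m_j^2}{(m+m_j)^2}=-\frac{s-s_j}{s+s_j}$. The same ratio underlies the Pfaffian formula of [BW].

Put $\langle F\rangle=\mathcal T(F\tilde Z)/\mathcal T\tilde Z$, evaluated at $E_0$. Using cumulants for this expectation, define
$$
\tilde\omega_n=\langle\eta_1(s_1),\dots,\eta_1(s_n)\rangle_c+\delta_{n,2}B(s_1,s_2).
$$
From now on $s_1,\dots,s_n$ denote arguments of forms. We call a form *odd* if $s\mapsto-s$ pulls it back to its negative.

**Lemma 3.** *We have $\tilde\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\tilde\omega_{g,n}$, where $\tilde\omega_{g,n}$ is a power series in $(t,q)$. Apart from the explicit terms $B$ and $-dP(m)$, each coefficient is holomorphic on $(\mathbb P^1\setminus\{\pm e_a\})^n$ and odd in each variable.*

*Proof.* Write $\Phi=\Phi_0+\varphi$ in Case I and $A=E_0+\varphi$ in Case II. The Taylor expansion of a single trace consists of cyclic vertices
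$$
\sum_{i_1,\dots,i_k}h_k(E_{i_1},\dots,E_{i_k})\,\varphi_{i_1i_2}\cdots\varphi_{i_ki_1},
$$
where the $h_k$ are divided differences independent of $N$. The constant term is an isolated vertex with one face. For $J(s)$, each $h_k$ is an odd holomorphic form on $\mathbb P^1\setminus\{\pm e_a\}$. Represent an insertion of $J$ by a punctured disc, of weight $\hbar^0$.

In Case I, the other vertices come from $P(\Phi)-p_1\Phi$ and are discs of weight $\hbar^{-1}$. The propagator is $\hbar\,\delta_{il}\delta_{jk}/(E_i+E_j)$.

In Case II, the vertices from $Q$ are discs of weight $\hbar^{-1}$. Those from $\log\tilde Z$ are double traces, so they are annuli, of weight $\hbar^0$. An edge pairs $\hbar(\partial_\varphi)_{ij}$ with $\varphi_{kl}$ and has weight $\hbar\,\delta_{il}\delta_{jk}$.

In both cases a face carries a sum over $a$ with weight $N_a=t_a/\hbar$. A connected diagram is therefore an oriented surface with $n$ punctures, of weight $\hbar^{-\chi}=\hbar^{2g-2+n}$. Only finitely many diagrams contribute for a given genus and a given monomial in $(t,q)$. ∎

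## 4. The duality

Fix $\varrho>0$ such that the discs $|Y-e_a|\le4\varrho$ are disjoint and lie in the half-plane of §2.1. Choose radii $\varrho<\varrho_1<\dots<\varrho_n<2\varrho$. Let $\mathcal C_i$ be the union of the circles of radius $\varrho_i$ about the $e_a$.

The disc amplitudes define two formal curves in the plane:
$$
\Gamma^\vee:\ X=\omega^\vee_{0,1}/dY,\qquad\qquad\tilde\Gamma:\ (x,y)=\big(x(s),\ \tilde\omega_{0,1}/dx\big).
$$
On $\tilde\Gamma$ we have $Y=s$ at $(t,q)=0$. So $s\mapsto Y$ is a formal change of variable near $\mathcal C_i$, and it preserves contour integrals.

Let $\tilde{\mathbb W}$ and $\mathbb W^\vee$ be given by (5) for $(\tilde\omega;x,y)$ and $(\omega^\vee;Y,X)$. Integrating over $\prod\mathcal C_i$, put
$$
\tilde{\mathcal L}_n(f)=\oint\sum_{r_i\ge0}[u^r]\tilde{\mathbb W}_n\prod_i(\partial_y^{r_i}f_i)\big|_{\tilde\Gamma}\,dx_i,\qquad
\mathcal L^\vee_n(f)=\oint\sum_{r_i\ge0}[u^r]\mathbb W^\vee_n\prod_i(\partial_X^{r_i}f_i)\big|_{\Gamma^\vee}\,dY_i .
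$$

The next statement is an integrated form of the parametrised duality of [ABDKS1, HLW]. We prove it directly for our two families.

**Proposition 4.** *The curves $\tilde\Gamma$ and $\Gamma^\vee$ coincide. For all $f_i$ holomorphic near the part of this curve over $\mathcal C_i$,*
$$
\mathcal L_n^\vee(f_1,\dots,f_n)=\tilde{\mathcal L}_n(\alpha f_1,\dots,\alpha f_n)-\frac{\delta_{n,1}}\hbar\oint\Big(\frac{\alpha-1}{\partial_Y}f_1\Big)dX.\tag{10}
$$

The quotient makes sense because $\alpha-1$ is divisible by $\partial_Y$.

*Proof.* **Step 1: polynomial test functions.** By Lemma 2,
$$
Z^{-1}O^\vee[f_1]\cdots O^\vee[f_n]Z=\big\langle\tilde Z^{-1}O[\alpha f_1]\cdots O[\alpha f_n]\tilde Z\big\rangle .
$$
Apply Lemma 1 to both sides. On the right only $\eta_1$ depends on $A$, so the definition of cumulants gives $\langle\mathcal E_K(\eta)\rangle=\mathcal E_K(\tilde\omega)$.

The same identity holds for every subset of the $f_i$, so we may take connected parts using (5). Since $u^re^{uy}=\partial_y^re^{uy}$, we obtain
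$$
\mathcal L_n^\vee(f)+\frac{\delta_{n,1}}\hbar\oint_{\Gamma^\vee}\xi_{f_1}=\tilde{\mathcal L}_n(\alpha f)+\frac{\delta_{n,1}}\hbar\oint_{\tilde\Gamma}\xi_{\alpha f_1}.\tag{11}
$$
Here $\xi_f$ is any polynomial 1-form with $d\xi_f=f\,dX\wedge dY$. These extra terms come from $\mathbb W_{0,1}=1/u$.

So far (11) holds after substituting $t_a=\hbar N_a$, for all positive integers $N_a$. Each coefficient in $(\hbar,q)$ is polynomial in the $N_a$. Hence (11) holds in $\hbar^{-1}\mathbb C[[\hbar,t,q]]$.

**Step 2: the curves coincide.** The $\hbar^{-1}$ term of (11) says that $\oint_{\Gamma^\vee}\xi=\oint_{\tilde\Gamma}\xi$ for every polynomial 1-form $\xi$.

By Runge's theorem and linearity over $\mathbb C[[t,q]]$, such identities extend to polynomials in $X$ whose coefficients are series of functions holomorphic on the discs. We use test functions that vanish on all discs except the $a$-th.

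Put $\zeta=Y-e_a$. By (1), $\Gamma^\vee$ is given by $X=t_a/\zeta+h(Y)$ with $h$ holomorphic on that disc. Put $w=X-h(Y)$. Then $w=t_a/\zeta$ on $\Gamma^\vee$. Write $w=t_a/\zeta+\beta(\zeta)$ on $\tilde\Gamma$.

Taking $\xi=\zeta^jw\,d\zeta$ with $j\ge0$ shows that $\beta$ has no negative Laurent coefficients. Suppose $\beta\neq0$, with lowest term $\beta_j\zeta^j$. Taking $\xi=(\zeta w-t_a)w^{j+2}d\zeta$ gives $t_a^{j+2}\beta_j=0$. This is impossible in the domain $\mathbb C[[t,q]]$, so $\beta=0$.

Since $d(-f\,dX)=\partial_Yf\,dX\wedge dY$, identity (11) now becomes (10) for polynomial $f_i$.

**Step 3: general test functions.** Fix an order in $\hbar$ and all but one of the $f_i$. Call the remaining one $f$. Along the curve, $\partial_Y=\frac d{dY}-\frac{dX}{dY}\partial_X$. Integrating by parts, we write the difference of the two sides of (10) as
$$
\Lambda(f)=\oint\sum_{k=0}^MC_k(Y)\,(\partial_X^kf)\big|_{\Gamma^\vee}\,dY,
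$$
with $C_k$ independent of $f$. The functional $\Lambda$ vanishes on the test functions of Step 2. Taking $f=\zeta^jw^l(\zeta w-t_a)^M$ gives
$$
M!\;t_a^l\oint C_M\,\zeta^{M+j-l}\,d\zeta=0\qquad\text{for all }j,l\ge0 .
$$
So every Laurent coefficient of $C_M$ vanishes. By descending induction all the $C_k$ vanish, and $\Lambda=0$. Repeat this for each $i$ in turn. ∎

Take $f_i=\phi_i(Y)$ in (10), with $\phi_i$ arbitrary. Then
$$
\partial_y^r\,\alpha\,\phi(Y)=\sum_jL_{r,j}(X)\,\phi^{(j)}(Y),
$$
as one checks on $\phi=e^{vY}$. In Case I, $L_{r,j}$ is to be read as $(-1)^r\delta_{r,j}$. Integration by parts and (6) show that
$$
\text{formula (8) holds with }\mathbb W=\tilde{\mathbb W}.\tag{12}
$$

Taking instead $f_i=\alpha^{-1}\phi_i(x)$ gives the inverse formula. For $(g,n)\ne(0,1)$,
$$
\begin{aligned}
\tilde\omega_{g,n}=[\hbar^{2g-2+n}]\bigg\{&\prod_i\Big(\sum_{j,r\ge0}\Big(-d_i\frac1{dx_i}\Big)^j\bar L_{r,j}(X_i)[u_i^r]\Big)\mathbb W^\vee_n\prod dY_i\\
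&-\frac{\delta_{n,1}}\hbar\sum_{j\ge0}\Big(-d\frac1{dx}\Big)^j\bar L_{0,j+1}(X)\,dX\bigg\}.
\end{aligned}\tag{13}
$$
In Case I, $\bar L_{r,j}=\delta_{r,j}$. In Case II, $\bar L$ is $L$ with $\psi$ replaced by $-\psi$. In particular $\tilde\omega_{0,2}=\omega^\vee_{0,2}$.

It remains to identify the curve and to prove that $\tilde\omega$ satisfies (4).

## 5. The global curve

**Convergence.** The curve $\Gamma^\vee$ is given by a convergent series. On it, $s$ is a function of $Y$ determined by $x(s)=x$. Take $(t,q)$ in a polydisc $\mathcal P$ so small that this function is close to the identity on the annuli $\varrho/2\le|Y-e_a|\le3\varrho$. It then has a holomorphic inverse on $\varrho\le|s-e_a|\le2\varrho$. In Case I, $\mathcal P$ can be chosen uniformly for $p_1$ in a compact negative interval.

By Proposition 4 and (13), every $\tilde\omega_{g,n}$ converges on $\mathcal P$ for $s_i\in\mathcal C_i$. Remove the explicit terms $B$ and $-dP(m)$. By oddness, the Cauchy bounds on the Taylor coefficients in $(t,q)$ also hold for $s_i\in-\mathcal C_i$. By Lemma 3 and the maximum principle in each variable, they hold outside $\pm\mathcal C_i$. The radii $\varrho_i$ can be taken arbitrarily close to $\varrho$. So the series converge to holomorphic forms on $\Omega^n$, where
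$$
\Omega=\mathbb P^1\setminus\bigcup_{a,\pm}\{|s\mp e_a|\le\varrho\}.
$$

**Gluing.** Let $D_a$ be the domain in the $Y$-plane enclosed by the image of $|s-e_a|=2\varrho$. Glue $D_a$ to $\Omega$ along $\varrho<|s-e_a|<2\varrho$. Glue a second copy along the opposite annulus.

The result is a Riemann sphere $\Sigma$. The map $s\mapsto-s$ extends to an involution of $\Sigma$ that exchanges the copies and fixes $s=0,\infty$.

On $D_a$, the function $Y$ is a coordinate and $X=t_a/(Y-e_a)+\text{holomorphic}$. On $\Omega$, Lemma 3 gives the following.

- In Case I, $X=-m^2$ and $2mY+P'(m)=G(m)$, where $G\,dm$ is an odd holomorphic form. So $G$ is even, and $G=O(m^{-2})$ as $m\to\infty$. Also $G=0$ at $t=0$, so we may assume $G(0)\ne p_1$.
- In Case II, $X\,ds$ is an odd holomorphic form and $Y=s+\psi(X)$.

In both cases $X$ is even and $Y-\psi(X)$ is odd. These parities extend $X$ and $Y$ meromorphically to $\Sigma$. At $s=\infty$, $X$ vanishes and $Y$ has a simple pole.

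Choose the global coordinate $z$ on $\Sigma$ with $z=0$ at $s=0$ and $Y/z\to1$ at $s=\infty$. The involution is then $z\mapsto-z$. The gluing depends holomorphically on $(t,q)$, and a holomorphic family of spheres is locally trivial by the Fischer–Grauert theorem. So $z$ depends holomorphically on $(t,q)$. At $(t,q)=0$ it equals $s$.

**Identification.** Let $\varepsilon_a\in D_a$ be the point where $Y=e_a$. We list the singularities of $X$ and $Y$.

- At $\pm\varepsilon_a$, the even function $X$ has at most simple poles, and $\operatorname{Res}_{\varepsilon_a}X\,dY=t_a$.
- $Y$ is regular at $\varepsilon_a$, and $Y(z)+Y(-z)=2\psi(X(z))$. Hence $[Y]_{-\varepsilon_a}=2[\psi(X)]_{-\varepsilon_a}$, and $Y=z+O(1/z)$ at infinity.
- At $z=0$ in Case I, $m=\gamma/z+O(z)$ for some $\gamma\neq0$, and $Y+P'(m)/2m=G/2m=O(z^3)$.
- At $z=0$ in Case II, both functions are regular. We put $\gamma=0$.

There are no other poles, so (2) and (3) hold. At $(t,q)=0$ the parameters are $(\varepsilon,\rho,\gamma)=(e,0,-p_1/2)$. By holomorphic dependence they are the solution chosen in §2.2.

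**The cylinder.** Let $D'_a\subset D_a$ be the closed disc bounded by the $a$-th component of $\mathcal C_1$. Fix $z_2\in\mathcal C_2$.

Since $\tilde\omega_{0,2}=\omega^\vee_{0,2}$, the form $\tilde\omega_{0,2}(\cdot,z_2)$ continues holomorphically to $D'_a$. By oddness it also continues to $-D_a'$. On the rest of $\Sigma$ it has the same principal parts as $B(\cdot,z_2)$. A holomorphic 1-form on a sphere is zero, so
$$
\tilde\omega_{0,2}=\omega^\vee_{0,2}=B(z_1,z_2).
$$

## 6. The recursion

### 6.1 Loop equations

We recall a standard local argument [BEO, BS, ABDKS1]. Let $b\in\mathbb C^*$ be a simple zero of $dx$ at which $y$ is holomorphic. The linear and quadratic loop equations say that
$$
\frac{\omega_{g,n}(z,z_I)+\omega_{g,n}(\sigma z,z_I)}{dx}\quad\text{and}\quad\frac{\mathcal R^+_{g,n}(z,\sigma z)}{dx^2}\quad\text{are holomorphic at }b.\tag{14}
$$

Call a 1-form *tame* if it is a finite sum of forms $(d\frac1{dx})^j\vartheta_j$ with $\vartheta_j$ holomorphic at $b$. A $\sigma$-invariant holomorphic form equals $h(x)\,dx$ with $h$ holomorphic. So if $\vartheta$ is tame, $(\vartheta+\sigma^*\vartheta)/dx$ is holomorphic.

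**Lemma 5.** *Let $\omega_{0,2}=B$. Suppose the stable forms preceding $\omega_{g,n}$ are symmetric and satisfy the linear equation. Suppose also that, as functions of two arguments near $(b,b)$, they have poles only where an argument equals $b$.*

*If $\omega_{g,n}(z,z_I)$ and $\mathcal R^+_{g,n}(z,z)/dx$ are tame, then (14) holds. If also $dy(b)\ne0$, the principal part of $\omega_{g,n}$ at $b$ is the $b$-term of (4).*

*Proof.* The linear equation follows from tameness.

Put $H(z,z')=\mathcal R^+_{g,n}(z,z')/(dx\,dx')$. By the linear equations,
$$
H(z,z')+H(\sigma z,z')+H(z,\sigma z')+H(\sigma z,\sigma z')
$$
is holomorphic at $(b,b)$. For $(g,n)=(1,1)$ one first subtracts $2/(x-x')^2$. By tameness, $H(z,z)+H(\sigma z,\sigma z)$ is holomorphic. Setting $z'=z$ and subtracting shows that $H(z,\sigma z)$ is holomorphic. This is the quadratic equation.

If $dy(b)\ne0$, isolate the terms with $\omega_{0,1}$ and use the linear equation. This gives
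$$
\omega_{g,n}(z,z_I)=\frac{\mathcal R_{g,n}(z,\sigma z)}{(y(z)-y(\sigma z))\,dx}+\text{holomorphic}.\tag{15}
$$
The fraction changes sign under $\sigma$, so its principal part is the residue in (4). ∎

### 6.2 The projection property

**Proposition 6.** *Let $(t,q)\in\mathcal P$ with $\prod t_a\ne0$, and with $p_D\ne0$ in Case II. If $(x,y)$ is regular, then the $\tilde\omega_{g,n}$ are given by the recursion (4).*

*Proof.* We use induction on $2g-2+n>0$, including the linear loop equations in the induction hypothesis. The forms $\tilde\omega_{g,n}$ are symmetric because they are cumulants.

Fix $z_i\in\mathcal C_i$ for $i\ge2$, and regard $\tilde\omega_{g,n}$ as a form in $z_1$. By §5 it is odd and holomorphic outside $\bigcup_a\pm D_a'$. In particular it has no poles at $0$, $\infty$ or $\pm z_i$.

Formula (13) continues it meromorphically into $D'_a$. There its only possible poles are $\varepsilon_a$ and the zeros of $dx$.

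*There is no pole at $\varepsilon_a$.* At this point $X$ has a simple pole. The function $x$ has a pole of order $\kappa$, where $\kappa=1$ in Case I and $\kappa=\deg\psi\ge1$ in Case II. We use three bounds.

1. The operator $d\frac1{dx}$ raises the order of vanishing of a 1-form by at least $\kappa$.
2. We have $\deg\bar L_{r,j}\le\kappa j-r$. This is clear in Case I. In Case II each factor $\psi$ comes with at least one $v$, and at least $r$ derivatives are taken.
3. The coefficient $[u_1^r]\mathbb W^\vee_n$ has a pole of order at most $r+\delta_{n,1}$. Indeed, the only singular factor is $u_1^{-1}\exp\big(u_1(\mathcal S(u_1\hbar\partial_Y)-1)X\big)$. In its exponent, $u_1^l$ comes with a pole of order at most $l$. For $n\ge2$, connectedness makes the remaining factor divisible by $u_1$.

So the first line of (13) is holomorphic at $\varepsilon_a$ if $n\ge2$. If $n=1$, each term has at most a simple pole. The terms with $j\ge1$ are exact, so they have no residue and hence no pole. The term with $j=0$ is $\omega^\vee_{g,1}$, which is holomorphic.

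The second line of (13) vanishes in Case I. In Case II, $\sum_j\bar L_{0,j}v^j$ is the exponential of a linear combination of the terms $v^{2l+1}\psi^{(2l)}$ with $l\ge1$. Hence $\deg\bar L_{0,j+1}\le\kappa j-2$. Since $dX$ has a double pole, this line is also holomorphic.

*Poles at the zeros of $dx$.* In (10) take
$$
f_1=\alpha^{-1}\big(\phi_1(x)\,y^\nu\big)\quad(\nu=0,1),\qquad f_i=\alpha^{-1}\phi_i(x)\quad(i\ge2).
$$
By (6), $\tilde{\mathcal L}_n(\alpha f)$ is the integral of $\prod\phi_i$ against $\tilde\omega_{g,n}$ if $\nu=0$. If $\nu=1$, it is the integral against $\mathcal R^+_{g,n}(z_1,z_1)/2dx_1$.

The other terms of (10) involve derivatives $\phi_1^{(j)}(x)$. Their coefficients are built from polynomials in $X,Y$, from $dX$, and from coefficients of $\mathbb W^\vee_n\,dY_1$. These coefficients are holomorphic on $D'_a\setminus\{\varepsilon_a\}$.

Integrating by parts shows that $\tilde\omega_{g,n}$ and $\mathcal R^+_{g,n}(z_1,z_1)/dx_1$ are tame at every zero $b\in D'_a$ of $dx$. Lemma 5 gives (14) and (15) there.

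The form $(y(z)-y(\sigma z))\,dx$ is odd. In Case II this holds because $y\,dx$ is odd. In Case I it holds because $x$ is even and $y+\psi(x)$ is odd. The numerator in (15) is even. So (15) also holds at $-b$.

Finally, $dx\ne0$ on $\Omega\setminus\{0,\infty\}$, so the points $\pm b$ are all the zeros of $dx$ in $\mathbb C^*$. A meromorphic form on $\mathbb P^1$ is determined by its principal parts. This proves (4) for $z_i\in\mathcal C_i$, and then for all $z_i$ by analytic continuation. The linear equation continues in the same way. ∎

## 7. End of the proofs

**Proof of the Theorem.** Section 5, in Case I, proves (A) for $p_1$ in a real interval and $(t,q)\in\mathcal P$. Both sides are holomorphic in the parameters. By the identity theorem, (A) holds on $\mathcal N$, including at $p_1=0$.

The hypotheses of (B) and (C) are non-vanishing conditions on leading coefficients, discriminants and resultants. So each fails on an analytic subset of its parameter polydisc. These subsets are proper, as the following examples show.

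- For (B), take $q=0$, $p_1\ne0$ and all $t_a\neq0$ small. Then $Y=z$. The form $dX$ has two simple zeros near each $\pm e_a$ and a zero at infinity. These account for all its $4d+1$ zeros.
- For (C), fix all $t_a\ne0$ and take $P=p_Dm^D/D$ with $p_D\ne0$ small. Near $\varepsilon_a$ the equation $dx=0$ has leading form $(z-\varepsilon_a)^{\kappa+1}=c_ap_D$ with $c_a\neq0$. So $dx$ has $\kappa+1$ simple zeros near each $\pm e_a$, and these are all its zeros. At the zeros near $e_a$ we have $dy\ne0$, because $dY=dx+\psi'(y)\,dy$ does not vanish there. Parity gives the same near $-e_a$.

Each regular parameter set is therefore open, dense and connected. On it, the forms (4) depend holomorphically on the parameters.

In Case II, (12) and Proposition 6 prove (C) for regular parameters in $\mathcal P$. In Case I they give the corresponding formula for $(x,y)=(X,-Y)$. By (7) with $c=1$, $c'=0$ and $\epsilon=-1$, that formula is (B).

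The parameter ranges used are a polydisc in Case II, and a real interval times a polydisc in Case I. No nonempty relatively open part of either lies in a proper analytic subset. So the identity theorem extends (B) and (C) to the whole regular sets. ∎

**Proof of Corollary 1.** Here $\psi(\theta)=\lambda\theta/2$. Hence
$$
L_{r,j}=(\lambda/2)^r\delta_{r,j},\qquad Y-\psi(X)=\tfrac12\big(R(z)-R(-z)\big).
$$
The pair in (C) is regular for small $\lambda\ne0$, as shown above. The second line of (8) vanishes. Apply (7) with $c=-2/\lambda$, $c'=0$ and $\epsilon=-1$. This turns the pair in (C) into the stated $(x,y)$, and turns (8) into the stated formula.

By (7) we also have $\mathbb W^{(x,y)}=\mathbb W^{(x,Y)}$. So this is the formula conjectured in [HLW]. ∎

**Proof of Corollary 2.** In (10) take $f_1=\phi_1(Y)X^\nu$ with $\nu=0,1$, and $f_i=\phi_i(Y)$ for $i\ge2$. Let $\mathcal R^+$ now be built from $\omega^\vee$. As in §6.2, this writes $\omega^\vee_{g,n}$ and $\mathcal R^+_{g,n}(z,z)/dY$ as finite sums $\sum_j(d\frac1{dY})^j\vartheta_j$.

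By Proposition 6 the $\vartheta_j$ are rational. Their poles lie only at $0$, $\infty$, $\pm\varepsilon_a$, $\pm z_i$ and the zeros of $dx$. These identities continue to all regular parameters as above. So for generic $z_I$, both forms are tame at $b$ with respect to $Y$.

The stable $\omega^\vee_{g,n}$ are symmetric. They are rational, with poles only where some $z_i$ is constant or where $z_i=\pm z_j$. The diagonals are not poles, because by (1) these forms are holomorphic when all arguments are near $\varepsilon_1$. Lemma 5, applied inductively with $(Y,X)$ in place of $(x,y)$, gives (14). ∎
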